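# Tight Bounds on Local Search for Geometric Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many facilities must local search exchange at once to come within a factor $1+\varepsilon$ of the optimum? For points and candidate facilities in $\mathbb R^d$, $d\ge2$, we show that the answer is $\Theta(\varepsilon^{-d})$ for uniform facility location, $\Theta(\varepsilon^{-d-1})$ for $k$-median and $\Theta(\varepsilon^{-d-2})$ for $k$-means. No extra centers are used. In doubling dimension $d$, one more factor $1/\varepsilon$ suffices, whereas the previous bound was exponential in $1/\varepsilon$. With non-uniform opening costs, exponential size is necessary already in the plane.

## 1 Introduction

**Local search.** Local search improves a clustering by closing a few facilities and opening a few others, until no such change helps. Cohen-Addad and Mathieu [8] proved that it is an approximation scheme for uniform facility location in the plane, and later work extended this to $k$-median and $k$-means [7, 10]. The number of facilities exchanged is the exponent of the running time, so we would like to know how small it can be. This paper determines it up to a constant factor.

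**Problems studied.** We are given a multiset of $n$ *clients* and a set $\mathcal F$ of *candidates* in a metric space. The set $\mathcal F$ may be the whole space. For a fixed integer $q\ge1$, the service cost of a finite set $S\subseteq\mathcal F$ is $\mathrm{Serv}(S)=\sum_c\mathrm{dist}(c,S)^q$.

In *uniform facility location* we minimize $\mathrm{Cost}(S)=f|S|+\mathrm{Serv}(S)$, for a given $f>0$. In the *non-uniform* version each candidate has its own opening cost. In *$k$-clustering* we minimize $\mathrm{Cost}(S)=\mathrm{Serv}(S)$ subject to $|S|=k$, where $2\le k\le n$. The cases $q=1$ and $q=2$ are *$k$-median* and *$k$-means*.

We treat two kinds of spaces together, through an exponent $\kappa$:

- $\mathbb R^d$ with any norm, $d\ge2$, for which $\kappa=d$;
- metrics of doubling dimension $d\ge1$ (each ball is covered by $2^d$ balls of half its radius), for which $\kappa=d+1$.

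All hidden constants depend only on $d$ and $q$, and $\varepsilon$ is smaller than such a constant.

**Algorithms.** An *$s$-swap* replaces $S$ by a feasible solution $S'$ with $|S\triangle S'|\le s$. We study the standard algorithm, which applies improving $s$-swaps from an arbitrary starting point.

**Results.**

1. For $k$-clustering, $s=O(\varepsilon^{-\kappa-q})$ gives a $(1+\varepsilon)$-approximation (Theorem 3.5). In Euclidean space, $s=\Omega(\varepsilon^{-d-q})$ is necessary (Theorem 4.1). In the plane the right size is therefore $\varepsilon^{-3}$ for $k$-median and $\varepsilon^{-4}$ for $k$-means. This is our main result.
2. For uniform facility location, $s=O(\varepsilon^{-\kappa})$ suffices for every candidate set (Theorem 3.4). In Euclidean space, $s=\Omega(\varepsilon^{-d})$ is necessary.
3. With $\lceil(1+\varepsilon)k\rceil$ centers, $s=O(\varepsilon^{-\kappa})$ also suffices for $k$-clustering (Theorem 3.6).
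4. For non-uniform facility location, $s=2^{\Omega(1/\varepsilon)}$ is necessary in the plane.

The lower bounds use finite candidate sets. For $q=1$, those of items 1 and 2 also hold when facilities may be opened anywhere, which is the model of [8]. We do not prove matching lower bounds for doubling metrics, or for $q\ge2$ with $\mathcal F=\mathbb R^d$.

**Related work.**

**Facility location.** The analysis of [8] needs $s=O(\varepsilon^{-d-1})$. Bandyapadhyay and Varadarajan [2] obtained $O(\varepsilon^{-d})$ using the Voronoi separator of Bhattiprolu and Har-Peled [4]. They state this for $q=2$, but their proof applies to any $q$. So the upper bound of item 2 is already known in Euclidean space when $\mathcal F=\mathbb R^d$. Both proofs open facilities at auxiliary points, which need not be candidates. For arbitrary candidates and for doubling metrics, Friggstad, Rezapour and Salavatipour [10] proved that $s=\varepsilon^{-O(1/\varepsilon)}$ suffices, even with non-uniform costs. Item 4 shows that for such costs their exponent is optimal up to a factor $\log(1/\varepsilon)$.

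**$k$-Median and $k$-means.** With $(1+O(\varepsilon))k$ centers, the bounds $O(\varepsilon^{-d-7})$ for $k$-median and $O(\varepsilon^{-2d})$ for $k$-means appear in [8] and [2]. With exactly $k$ centers, Cohen-Addad, Klein and Mathieu [7] proved $s=\varepsilon^{-O(d)}$ in Euclidean space, and [10] proved $s=\varepsilon^{-O(1/\varepsilon)}$ in doubling metrics. To our knowledge these were the best bounds, and no matching lower bound was known.

**Other related work.** Jartoux and Mustafa [11] proved tight lower bounds on local search for geometric packing and covering. Backurs and Har-Peled [1] built balanced Voronoi divisions with parts of size $O(\varepsilon^{-d-1})$ for a maximization objective. Dynamic programming yields much faster approximation schemes than local search [5, 6], and we do not improve on those running times.

We borrow several ideas. Comparing each client with the farther of its two facilities comes from [8]. Cutting along a sphere of random radius is a standard way to build geometric separators, see [4], and our recursion follows Frederickson [9]. Isolated pairs, and deleting optimal facilities to pay for a separator, come from [7]. The rounding step of Lemma 3.3 is that of Beck and Fiala [3]. Clients at midpoints of edges are common in hardness reductions, see [6].

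The new ingredient is a *mass* that counts facilities and service cost together, and in which a pair weighs less the more isolated it is. The lower bound shows that this weighting is the right one.

**Plan.** Section 2 states the algorithm. Section 3 proves a structure result, Proposition 3.1, and derives the upper bounds from it. Section 4 proves the lower bounds.

## 2 Polynomial-Time Local Search Algorithms

> **Algorithm 1: Local Search $(s,\varepsilon)$**
> 1. Let $S$ be any feasible solution.
> 2. While some $s$-swap gives $S'$ with $\mathrm{Cost}(S')<(1-\varepsilon/n)\,\mathrm{Cost}(S)$, set $S\gets S'$.
> 3. Return $S$.

In facility location, a facility that serves no client is closed at once, so $|S|\le n$ throughout.

*Remark.* Starting from $S_0$, there are $O((n/\varepsilon)\log(\mathrm{Cost}(S_0)/\mathrm{OPT}))$ iterations. For finite $\mathcal F$, each examines $|\mathcal F|^{O(s)}$ swaps.

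For a point $c$ and a finite set $S$, let $c(S)$ be the point of $S$ nearest to $c$, with ties broken by a fixed order. Let $c_S=\mathrm{dist}(c,S)$. Given two sets $L$ and $G$, write $\bar c=\max(c_L,c_G)$. The following accounting lemma is proved in Appendix A.

**Lemma 2.1.** *Let $S_i=(L\setminus A_i)\cup B_i$, where the $A_i$ are disjoint subsets of $L$ and $\bigcup_iB_i\supseteq G$. Suppose that each client has a number $\rho_c\ge\bar c$ with $c_{S_i}\le\rho_c$ for all $i$. Then*
$$\sum_i\big(\mathrm{Serv}(S_i)-\mathrm{Serv}(L)\big)\le\mathrm{Serv}(G)-\mathrm{Serv}(L)+\sum_c(\rho_c^q-\bar c^{\,q}).$$

The hypotheses still hold if we keep only the indices with $A_i\neq\emptyset$ and, for each $g\in G$, one index with $g\in B_i$. We call this *pruning*. It leaves $O(n)$ indices. So if $L$ is the output of Algorithm 1 and no $S_i$ is cheaper than the best $s$-swap of $L$, then after pruning
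$$\sum_i\big(\mathrm{Cost}(S_i)-\mathrm{Cost}(L)\big)\ge-O(\varepsilon)\,\mathrm{Cost}(L).\tag{1}$$

## 3 Clustering Problems

Fix a set of clients, finite sets $L$ and $G$ of facilities, and a *price* $\lambda>0$.

**Pairs.** Call $(l,g)\in L\times G$ *isolated* if $l=g(L)$ and every other facility of $G$ is farther than $4\,\mathrm{dist}(l,g)$ from $g$. Then $g=l(G)$, so the isolated pairs form a matching. We fix a set $\Pi$ of isolated pairs, each with a weight in $(0,1]$. Only the proof of Theorem 3.5 uses a nonempty $\Pi$.

**Regions.** A *region* $X=(A,B)$ consists of a set $A\subseteq L$ to be closed and a set $B\subseteq L\cup G$ to be opened. We require that $l\in A$ implies $g\in B$ for each $(l,g)\in\Pi$. A region has two kinds of *items*:

- each pair $(l,g)\in\Pi$ with $l\in A$ is an item, located at $l$, with its given weight;
- each remaining element of $A$, and each remaining element of $B$, is a *single* item of weight 1, located at itself.

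A point that lies in both $A$ and $B$ is treated separately in each.

The *clients of $X$* are those with $c(L)\in A$. The *radius* of such a client is $\rho_c(X)=\max(\bar c,c_B)$. Summing over the clients of $X$, we define the *mass*, *excess* and *surplus*:
$$\mu(X)=\text{(weight of all items)}+\frac1\lambda\sum_c\rho_c(X)^q,$$
$$\xi(X)=\frac1\lambda\sum_c\big(\rho_c(X)^q-\bar c^{\,q}\big),\qquad\sigma(X)=|B|-|A|.$$
All our regions have finite mass, and $|\sigma(X)|\le\mu(X)$. The three quantities are subadditive under unions of regions whose sets $A$ are disjoint.

Regions $X_i=(A_i,B_i)$ *subdivide* $X$ if the $A_i$ are disjoint subsets of $A$ and $\bigcup_iB_i\supseteq B$. The *loss* of the subdivision is the maximum of $\sum_iF(X_i)-F(X)$ over $F\in\{\mu,\xi,\sigma\}$.

**Proposition 3.1.** *There is a constant $K\ge1$ such that the region $(L,G)$, of mass $\mu_0$, has a subdivision $X_1,\dots,X_t$ with $\sum_i\xi(X_i)\le K\varepsilon\mu_0$ and, for every $i$,*
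$$\mu(X_i)\le\varepsilon^{-\kappa},\qquad\sigma(X_i)\le\frac{|G|-|L|+K\varepsilon\mu_0}{t}.$$

We first cut a region into two lighter ones, and then make the cut balanced in both mass and surplus.

**Lemma 3.2 (Separator).** *There are constants $\alpha,\mu^*>0$ such that every region $X$ of mass $\mu\ge\mu^*$ has a subdivision into two regions of mass at most $(1-\alpha/2)\mu$, with loss $O(\mu^{1-1/\kappa})$.*

*Proof.* View the mass as a measure, placing the contribution of client $c$ at $c(L)$. Let $\Lambda$ be a constant such that any ball of radius $2R$ is covered by $\Lambda$ balls of radius $R/4$, and let $\alpha=1/(2\Lambda)$. Among closed balls centered at items and having mass at least $\alpha\mu$, take a smallest one. Let $x$ be its center and $R$ its radius.

Suppose $R=0$. At most two items are located at $x$. Hence, for large $\mu^*$, we have $x\in A$, and the clients of $x$ have mass at least $\alpha\mu-2$. The regions $(A\setminus\{x\},B)$ and $(\emptyset,\emptyset)$ have mass at most $(1-\alpha)\mu+3$, and the loss is at most 1.

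Now suppose $R>0$. A ball of radius $R/4$ that contains an item lies within distance $R/2$ of that item, so its mass is less than $\alpha\mu$. Thus the ball of radius $2R$ around $x$ has mass at most $\mu/2$. Choose $r$ uniformly in $[R,2R]$, and call a point *inside* if it is within distance $r$ of $x$. The inside and the outside each have mass at most $(1-\alpha)\mu$.

*Portals.* Let $\eta=R\mu^{-1/\kappa}$. In $\mathbb R^d$, let $Y$ be the sphere of radius $r$ around $x$. In a doubling metric, let $Y$ be the ball. In both cases there is a net of $O((R/\eta)^{\kappa-1})=O(\mu^{1-1/\kappa})$ points such that every point of $Y$ is within $\eta$ of the net. The *portals* are the facilities $z(L)$ and $z(G)$, when they exist, for all net points $z$.

Form $X_1$ from the inside items and $X_2$ from the outside items, with two changes:

- add all portals to both $B_1$ and $B_2$;
- *spare* every single $l\in A$ with $|\mathrm{dist}(x,l)-r|\le4\eta$, that is, put it in neither $A_1$ nor $A_2$.

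The expected number of spared facilities is at most $8\mu\eta/R$.

*Change in the radii.* Let $c$ be a client of $X$. Put $l=c(L)$, $b=c(B)$ and $\rho=\rho_c(X)$, and let $b^*$ be the location of the item containing $b$. If that item is a pair, then $\mathrm{dist}(b,b^*)\le\mathrm{dist}(b,l)\le2\rho$. So in all cases $\mathrm{dist}(l,b^*)\le4\rho$.

Say that $c$ is *cut* if exactly one of $l$ and $b^*$ is inside. This has probability at most $4\rho/R$, and only a cut client can see its radius grow. Suppose $c$ is cut.

*Case $\rho<\eta$.* Then $|\mathrm{dist}(x,l)-r|\le4\eta$. If $l$ is single, it is spared and $c$ is a client of neither region. Otherwise the partner $l(G)$ is opened in the region of $l$, at distance at most $c_L+l_G\le3\rho$ from $c$. So $\rho^q$ grows by at most $3^q\rho^q\le3^q\eta\rho^{q-1}$.

*Case $\rho\ge\eta$.* There is a point $y\in Y$ such that either

- (i) $\mathrm{dist}(c,y)+\mathrm{dist}(y,L\cup G)\le\rho$, or
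- (ii) $(b^*,b)$ is a pair and $\mathrm{dist}(y,b)\le D:=\mathrm{dist}(b^*,b)$.

Indeed, in $\mathbb R^d$ take a point where the polygonal path $l,c,b,b^*$ meets the sphere. In a doubling metric take whichever of $l$ and $b^*$ is inside.

Let $z$ be a net point within $\eta$ of $y$. Under (i), the nearer to $z$ of $z(L)$ and $z(G)$ is within $\rho+2\eta$ of $c$. Under (ii),
$$\mathrm{dist}(z(G),b)\le2\,\mathrm{dist}(z,b)\le2D+2\eta.$$
If $z(G)\ne b$, isolation gives $4D<2D+2\eta$, so $D<\eta$. Either way $z(G)$ is within $4\eta$ of $b$.

Thus some portal is within $\rho+4\eta$ of $c$, and $\rho^q$ grows by at most $5^q\eta\rho^{q-1}$.

In both cases the expected growth of $\rho^q$ is $O(\rho^q\eta/R)$. Hence, for some $r$, the number of spared facilities plus $1/\lambda$ times the total growth is $O(\mu\eta/R)=O(\mu^{1-1/\kappa})$. Counting the portals, the loss is $O(\mu^{1-1/\kappa})$. Each $X_i$ has mass at most $(1-\alpha)\mu+O(\mu^{1-1/\kappa})$, which is at most $(1-\alpha/2)\mu$ for large $\mu^*$. ∎

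**Lemma 3.3 (Balanced bisection).** *There is a constant $C$ with the following property. If $\mu\ge1$, $\mu(X)\le\mu$ and $\sigma(X)\le\sigma$, then $X$ has a subdivision $X',X''$ in which*

- *both regions have mass at most $\mu/2+C\mu^{1-1/\kappa}$ and surplus at most $\sigma/2+C\mu^{1-1/\kappa}$;*
- *$\xi(X')+\xi(X'')\le\xi(X)+C\mu^{1-1/\kappa}$.*

*Proof.* We maintain a subdivision $(X_j)$ of $X$ with coefficients $a_j\in[0,1]$, starting from $X$ itself with coefficient $1/2$. We track the four sums $\sum_ja_jF(X_j)$ and $\sum_j(1-a_j)F(X_j)$, where $F$ is mass or surplus. Call $X_j$ *fractional* if $0<a_j<1$. A round has two steps.

1. Apply Lemma 3.2 to each fractional region of mass at least $\mu^*$, and give its coefficient to both parts. Each tracked sum, and the total excess, grows by at most the sum of the losses.
2. While at least three regions are fractional, move their coefficients in a nonzero direction that preserves $\sum_ja_j\mu(X_j)$ and $\sum_ja_j\sigma(X_j)$, until one reaches 0 or 1. The tracked sums do not change.

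After $i$ rounds at most two regions are fractional. Each has mass less than $\mu^*$ or at most $(1-\alpha/2)^i\mu$. The losses are therefore bounded by a geometric series with sum $O(\mu^{1-1/\kappa})$.

Once all fractional regions have mass less than $\mu^*$, set their coefficients to 0. This changes each tracked sum by at most $2\mu^*$. Let $X'$ and $X''$ be the unions of the regions with coefficients 1 and 0 respectively. Subadditivity finishes the proof. ∎

*Proof of Proposition 3.1.* Let $\sigma_0=|G|-|L|$ and define
$$\mu_{i+1}=\mu_i/2+C\mu_i^{1-1/\kappa},\qquad\sigma_{i+1}=\sigma_i/2+C\mu_i^{1-1/\kappa}.$$
While $\mu_i>\varepsilon^{-\kappa}$, we have $\mu_{i+1}\le3\mu_i/4$. Let $j$ be the first index with $\mu_j\le\varepsilon^{-\kappa}$. Then $\sum_{i<j}\mu_i^{-1/\kappa}=O(\varepsilon)$, so for $i\le j$,
$$2^i\mu_i=\mu_0\prod_{i'<i}\big(1+2C\mu_{i'}^{-1/\kappa}\big)=O(\mu_0).$$
It follows that $T:=\sum_{i<j}2^i\mu_i^{1-1/\kappa}=O(\varepsilon\mu_0)$.

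The region $(L,G)$ has excess 0. Apply Lemma 3.3 to it recursively, to depth $j$. This gives $t=2^j$ regions of mass at most $\mu_j$ and surplus at most $\sigma_j=(\sigma_0+2CT)/t$. Their total excess is at most $CT$. ∎

From now on $L$ is the output of Algorithm 1, $G$ is an optimal solution, and $\Phi=\sum_c\bar c^{\,q}\le\mathrm{Serv}(L)+\mathrm{Serv}(G)$.

### 3.1 Facility Location

**Theorem 3.4.** *For uniform facility location with $s\ge\varepsilon^{-\kappa}$, we have $\mathrm{Cost}(L)\le(1+O(\varepsilon))\,\mathrm{OPT}$.*

*Proof.* Apply Proposition 3.1 with $\lambda=f$ and $\Pi=\emptyset$. Then $f\mu_0\le\mathrm{Cost}(L)+\mathrm{Cost}(G)$. Every item has weight 1, so each region defines an $s$-swap $S_i$, and $|S_i|-|L|\le\sigma(X_i)$.

Pruning discards only regions of nonnegative surplus, so the remaining surpluses sum to at most $|G|-|L|+K\varepsilon\mu_0$. Use Lemma 2.1 with $\rho_c=\rho_c(X_i)$ for the clients of $X_i$, and $\rho_c=\bar c$ for clients of no region. We get
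$$\sum_i\big(\mathrm{Cost}(S_i)-\mathrm{Cost}(L)\big)\le\mathrm{Cost}(G)-\mathrm{Cost}(L)+2K\varepsilon f\mu_0.$$
Together with (1), this proves the theorem. ∎

### 3.2 $k$-Median and $k$-Means

If $|B|\le|A|$, then $(L\setminus A)\cup B$ can be brought back to size $|L|$ by reopening facilities of $A$. This increases neither its cost nor its symmetric difference with $L$. So regions of nonpositive surplus may be used in (1).

**Theorem 3.5.** *For $k$-clustering with $s\ge2\varepsilon^{-\kappa-q}$, we have $\mathrm{Cost}(L)\le(1+O(\varepsilon))\,\mathrm{OPT}$.*

*Proof.* For $g\in G$ define
$$R_g=\mathrm{dist}(g,G\setminus\{g\}),\qquad\tau_g=\min(1,\,4g_L/R_g),$$
and let $M=\sum_g\tau_g^q$. If $M=0$ then $L=G$, and if $\Phi=0$ then $\mathrm{Cost}(L)=0$. Otherwise set $\lambda=\Phi/M$.

*Step 1: pairing.* Consider the map $l\mapsto l(G)$ from $L$ to $G$. If $\tau_g<1$, then $(g(L),g)$ is isolated and $g(L)$ is a preimage of $g$. If it is the only preimage, we *pair* it with $g$ and give the pair weight $\tau_g^q$.

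At most $M$ facilities of $G$ have $\tau_g=1$, and these include all those with no preimage. Since $|L|=|G|$, at most $M$ facilities have two or more preimages. So each of $L$ and $G$ has at most $2M$ unpaired facilities.

*Step 2: making room.* Let $x_g=\sum_{c:\,c(G)=g}(c_G+R_g)^q$. This bounds the cost of deleting $g$, provided that its nearest neighbor in $G$ is kept. For a client of $g$ we have $\tau_gR_g\le4g_L\le8\bar c$. Hence
$$\sum_g\tau_g^q\,x_g\le9^q\Phi=9^q\lambda M.$$
By Markov's inequality, the facilities with $x_g\le2\cdot9^q\lambda$ contribute at least $M/2$ to $\sum_g\tau_g^q$. So there are at least $M/2$ of them. The graph joining each $g$ to its nearest neighbor in $G$ has out-degree 1 and is thus 3-colorable. Therefore at least $M/6$ of these facilities form an independent set.

Let $K_1=6+9^q$. If $K_1M\le\varepsilon^{-\kappa}$, set $\Delta=0$. Otherwise set
$$\Delta=\lceil KK_1\varepsilon M\rceil\le2KK_1\varepsilon M\le M/6.$$
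Delete $\Delta$ facilities of the independent set from $G$, obtaining $G'$. With $\hat c=\max(c_L,c_{G'})$, we have
$$\mathrm{Serv}(G')\le\mathrm{Serv}(G)+O(\varepsilon\Phi),\qquad\sum_c\hat c^{\,q}\le\Phi+2\cdot9^q\lambda\Delta\le9^q\Phi.\tag{2}$$
Dissolve each pair whose facility in $G$ was deleted.

*Step 3: tight pairs.* Call a remaining pair $(l,g)$ *tight* if $\tau_g<\varepsilon$. Each tight pair gets its own swap, which closes $l$ and opens $g$. No other swap will close $l$.

Call a client *easy* if $c(L)=l$ or $c(G')=g$ for some tight pair $(l,g)$. We claim that after the swap that closes $c(L)$, if there is one, an easy client has an open facility within $(1+\varepsilon)\hat c$.

If both equalities hold, then $g$ is such a facility. Suppose exactly one holds. Then $c(G')$ differs from the facility of $G$ nearest to $c(L)$, because $l$ is the only preimage of $g$. One of these two facilities is $g$, and both are within $2\hat c$ of $c(L)$. So $R_g\le4\hat c$, and
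$$\mathrm{dist}(l,g)=\tau_gR_g/4\le\varepsilon\hat c.$$
Thus $l$ and $g$ are both within $(1+\varepsilon)\hat c$ of $c$. One of them is open after every swap, which proves the claim.

*Step 4: the other facilities.* Remove the tight pairs from $L$ and $G'$, obtaining $L^*$ and $G^*$, and discard the easy clients. The other clients keep their nearest facilities, and the other pairs remain isolated. Take those pairs as $\Pi$.

In the region $(L^*,G^*)$, the pairs weigh at most $M$ and the singles at most $4M+\Delta$. The clients contribute at most $9^qM$, by (2). So this region has mass at most $K_1M$, and its surplus is $-\Delta$.

If $K_1M\le\varepsilon^{-\kappa}$, keep it as one region. Otherwise apply Proposition 3.1. By the choice of $\Delta$, we get regions $X_i$ with
$$\mu(X_i)\le\varepsilon^{-\kappa},\qquad\sigma(X_i)\le0,\qquad\lambda\sum_i\xi(X_i)=O(\varepsilon\Phi).$$
Every item has weight at least $\varepsilon^q$ and contains at most two facilities. Hence $|A_i|+|B_i|\le2\varepsilon^{-\kappa-q}\le s$.

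*Step 5: summing.* Apply Lemma 2.1 to $L$ and $G'$, with the pruned family of swaps from Steps 3 and 4. Take $\rho_c=(1+\varepsilon)\hat c$ for easy clients, $\rho_c=\rho_c(X_i)$ for the clients of $X_i$, and $\rho_c=\hat c$ for the rest. With (1) and (2), we obtain
$$-O(\varepsilon)\,\mathrm{Cost}(L)\le\mathrm{Cost}(G)-\mathrm{Cost}(L)+O(\varepsilon\Phi).$$
Since $\Phi\le\mathrm{Cost}(L)+\mathrm{Cost}(G)$, the theorem follows. ∎

**Theorem 3.6.** *For a suitable $s=O(\varepsilon^{-\kappa})$, Algorithm 1 run with $\lceil(1+\varepsilon)k\rceil$ centers returns a solution of cost at most $1+O(\varepsilon)$ times the optimum with $k$ centers.*

*Proof.* We may assume $\Phi>0$. Take $\Pi=\emptyset$ and $\lambda=\Phi/k$, so that $\mu_0\le4k$. Apply Proposition 3.1 with $\varepsilon/(4K)$ in place of $\varepsilon$. The regions have $O(\varepsilon^{-\kappa})$ facilities and nonpositive surplus, and $\lambda\sum_i\xi(X_i)\le\varepsilon\Phi$. Conclude by Lemma 2.1 and (1). ∎

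## 4 Lower Bounds

**Theorem 4.1.** *Fix $d\ge2$ and $q\ge1$. For every $s\ge2$ there is an instance in Euclidean $\mathbb R^d$, with $\mathcal F$ finite, and a solution $L$ that no $s$-swap improves, such that $\mathrm{Cost}(L)/\mathrm{OPT}$ is at least*

- *(a) $1+\Omega(s^{-1/d})$ for uniform facility location;*
- *(b) $1+\Omega(s^{-1/(d+q)})$ for $k$-clustering;*
- *(c) $1+\Omega(1/\log s)$ for non-uniform facility location.*

*For $q=1$, statements (a) and (b) also hold with $\mathcal F=\mathbb R^d$.*

One construction gives all three statements. It is a grid with a binary tree attached in each cell. Every vertex holds one facility, in one of two positions, and adjacent vertices pay a penalty if they disagree. The leaves slightly prefer the second position, but moving at most half of them never pays for the penalties.

**Sites.** Let $m\ge1$ and $h\ge0$ be integers, and let $\gamma=1/100$. For each *cell* $z\in\{0,\dots,m-1\}^d$, create the following sites of level 0: the point $2z$, the points $2z+e_j$ for $1\le j\le d$, and the *root* $2z+e_1+e_2$. Create the edges
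$$2z\to2z+e_j,\qquad2z+e_j\to2z+2e_j\ \text{(if this is a site)},\qquad2z+e_1\to2z+e_1+e_2.$$

From each root grow a complete binary tree of depth $h$. A tree site $u$ of level $i-1$ has edges to its two children $u+\gamma^ie_2$ and $u+\gamma^i(e_1+e_2)/\sqrt2$, which have level $i$. There are $N=m^d2^h$ *leaves*; for $h=0$ they are the roots.

For a site $v$ of level $i$, let $\ell_v=\gamma^i$, and let $P_v$ be the closed ball of radius $\gamma^3\ell_v$ around $v$. An edge $u\to v$ has length $\ell_v$, and its level is that of $v$.

**Parameters.** Level $i$ has a price $\lambda_i$ and a width $\theta_i$. Let $\theta>0$ be a sufficiently small rational constant.

- (a) Take $h=0$, $\lambda_0=1$ and $\theta_0=\theta$.
- (b) Take $m$ a power of two, $2^h=m^q$, all $\lambda_i=1$, and $\theta_0=\theta$. For $i\ge1$, let $\theta_i/\theta$ be $(m2^i)^{-1/(q+1)}$ rounded up to a power of two. Let $k$ be the number of sites.
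- (c) Take $m=1$, $\lambda_i=2^{-i}$ and all $\theta_i=\theta$.

In each case take the smallest instance with $N\ge2s$. Define
$$\beta=\frac{4^{-q}}{2d},\qquad w_i=\lambda_i\theta_i^q,\qquad J_i=2\beta\theta_iw_i,\qquad b=\frac{J_0}{3m2^h}.$$
The sequences $\theta_i$ and $w_i$ are nonincreasing, and
$$J_i\ge J_0/(m2^i).\tag{3}$$

Let $W=\sum_{i\le h}2^iw_i$. In (b), for $i\ge1$, we have $2^iw_i\le(2\theta)^q(2^i/m^q)^{1/(q+1)}$. So $W=O(\theta^q)$ in (a) and (b), while $W=(h+1)\theta^q$ in (c). Up to the end of the proof of Lemma 4.4, hidden constants do not depend on $\theta$.

**Candidates.** Let $e=(1,\dots,1)/\sqrt d$. A site $v$ of level $i$ has two *poles* $v^\pm=v\pm D_ve$, where $D_v=\theta_i\ell_v$. In the *discrete model* the candidates are the poles, and those of level $i$ have price $\lambda_i$. In the *continuous model*, used only for (a) and (b) with $q=1$, every point is a candidate of price 1.

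Let $\Psi(S)$ be $\mathrm{Serv}(S)$ plus the total price of $S$. In (a) and (c) the prices are the opening costs, so $\Psi=\mathrm{Cost}$. In (b), $\Psi=\mathrm{Cost}+k$ on feasible solutions.

**Clients.** We give the clients rational weights. Scaling all weights and prices by a common denominator turns the weights into multiplicities.

A *pin of strength $a$* at a pole $p$ of $v$ is a client at $p$ of weight $a(2D_v)^{1-q}$. In both models it pays $a|x-p|$ when served by a candidate $x\in P_v$. There are three groups of clients.

- *Anchors.* Each pole of a site $v$ of level $i$ holds a client of weight $\lambda_i(2/(\gamma^3\ell_v))^q$.
- *Bias.* Each leaf $v$ has a pin of strength $b/(2D_v)$ at $v^+$.
- *Edge clients.* An edge $u\to v$ of level $i$ and length $\ell$ has pins of strength $2dw_i/\ell$ at the four poles of $u$ and $v$. It has further pins of strength $\beta w_i/\ell$ at $u^-$ and $v^+$. Finally it has a *connector* of weight $w_i\ell^{-q}$, placed within $\gamma^3\ell$ of its midpoint as specified in Lemma 4.3.

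By (3), $b\le J_h\le w_h$. Hence, for every site $v$ of level $i$,
$$(\text{total weight at the poles of }v)\cdot(2D_v)^q=O(w_i).\tag{4}$$

The next two lemmas are proved in Appendix B.

**Lemma 4.2.** *The balls $P_v$ are disjoint. A pole of $v$ is closer to every point of $P_v$ than to any point of another ball. The connector of $u\to v$ is within $\ell_v$ of every point of $P_u\cup P_v$, and is closer to each such point than to any point of another ball.*

**Lemma 4.3.** *The connector of an edge $u\to v$ of level $i$ can be placed so that the following holds for some $E_0=O(w_i)$. Serve its pins at $u$ by a candidate $x_u\in P_u$, its pins at $v$ by a candidate $x_v\in P_v$, and its connector by the nearer of the two. Then the clients of the edge pay at least*
$$E_0+\frac{\beta w_i}{\ell_v}\,\min_{\pm}\big(|x_u-u^\pm|+|x_v-v^\pm|\big).$$
*They pay exactly $E_0$ when $(x_u,x_v)$ is $(u^+,v^+)$ or $(u^-,v^-)$.*

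Call a set *proper* if it consists of one candidate $x_v\in P_v$ for each site $v$.

**Lemma 4.4.** *For every finite nonempty $S\subseteq\mathcal F$ there is a proper $S'$ with $\Psi(S')\le\Psi(S)$, in which $x_v=v^-$ whenever $v^-\in S$.*

*Proof.* We make three changes, none of which increases $\Psi$.

First, while some ball $P_v$ is empty, open $v^-$. If $v$ has level $i$, the anchor at $v^-$ was paying at least $\lambda_i$, and it now pays nothing.

Second, close one at a time the facilities outside all balls. These occur only in the continuous model. Every client has an open facility within distance 1, so the affected clients belong to $O(1)$ cells. Afterwards a connector of level $i$ pays at most $w_i$. The service distance of an affected client at a pole of $v$ was at least $\gamma^3\ell_v-D_v$ and becomes at most $\gamma^3\ell_v+D_v$. By (4), the total increase is $O(W)=O(\theta^q)$, which is less than the price saved.

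Third, if a ball $P_v$ contains several facilities, replace them all by $v^-$. If $v$ has level $i$, this saves at least $\lambda_i$. By Lemma 4.2, it affects only the clients at the poles of $v$ and the connectors of the edges at $v$. They now pay $O(w_i)=O(\theta^q\lambda_i)\le\lambda_i$. ∎

**Lemma 4.5.** *Give each edge of level $i$ capacity $J_i$. If a set $U$ of sites contains $a\le N/2$ leaves, then the edges with exactly one end in $U$ have total capacity at least $ab$.*

*Proof.* We use the canonical path method. Join each ordered pair of leaves, in cells $z$ and $z'$, by a walk. It goes up the first tree to $2z$, reaches $2z'$ by correcting the coordinates in order, and goes down the second tree.

An edge of level $i\ge1$ lies on at most $2\cdot2^{h-i}N$ walks.

Now take an edge of level 0. If it is used between $2z$ and $2z'$, then $d-1$ of the $2d$ coordinates of $(z,z')$ are determined. If it is used elsewhere on the walk, then $z$ or $z'$ is determined. So it lies on at most $(m^{d+1}+2m^d)4^h\le3m2^hN$ walks.

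By (3), an edge of capacity $J$ therefore lies on at most $NJ/b$ walks. At least $2a(N-a)\ge aN$ walks cross the cut, and the lemma follows. ∎

*Proof of Theorem 4.1.* Let $L$ consist of all poles $v^-$, and $G$ of all poles $v^+$. Let $S$ be obtained from $L$ by an $s$-swap, and let $S'=\{x_v\}$ be given by Lemma 4.4. Define
$$t_v=\min\big(1,\ |x_v-v^-|/(2D_v)\big).$$
At most $s\le N/2$ sites have $t_v>0$. We compare $S'$ with $L$, using Lemma 4.2 to see who serves each client.

- The two anchors of $v$ together pay at least as much as in $L$. In the continuous model this is the triangle inequality.
- The bias pin of a leaf $v$ saves at most $bt_v$.
- As a function of $x_v$, the number $t_v$ is $1/(2D_v)$-Lipschitz, and it equals 0 at $v^-$ and 1 at $v^+$. An edge $u\to v$ of level $i$ has $D_u,D_v\ge\theta_i\ell_v$. So, by Lemma 4.3, its clients pay at least $J_i|t_u-t_v|$ more than in $L$.

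Writing $J_{uv}$ for the capacity of an edge, we get
$$\Psi(S)-\Psi(L)\ge\Psi(S')-\Psi(L)\ge\sum_{u\to v}J_{uv}|t_u-t_v|-b\sum_{v\text{ leaf}}t_v\ge0.$$
The last step applies Lemma 4.5 to $U=\{v:t_v>y\}$ and integrates over $y\in(0,1)$. Thus no $s$-swap improves $L$.

The solutions $L$ and $G$ differ in cost only through the bias, so
$$\mathrm{Cost}(L)-\mathrm{Cost}(G)=bN=\Omega(m^{d-1}).$$
By (4) and Lemma 4.2, $\mathrm{Serv}(G)=O(m^dW)$.

In (a) and (b) this gives $\mathrm{Cost}(G)=O(m^d)$, so the ratio is $1+\Omega(1/m)$. Here $m=\Theta(s^{1/d})$ in (a) and $m=\Theta(s^{1/(d+q)})$ in (b). In (c), $\mathrm{Cost}(G)=O(h+1)=O(\log s)$. ∎

## Appendix A: Polynomial-Time Local Search Algorithms

*Proof of Lemma 2.1.* Fix a client $c$ and let $\delta_i=c_{S_i}^q-c_L^q$. Choose $i_0$ with $c(G)\in B_{i_0}$. At most one index $j$ has $c(L)\in A_j$, and $\delta_i\le0$ for every other index.

If $j$ does not exist or $j=i_0$, then $\sum_i\delta_i\le\delta_{i_0}\le c_G^q-c_L^q$. Otherwise
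$$\sum_i\delta_i\le\delta_{i_0}+\delta_j\le\min(c_L,c_G)^q+\rho_c^q-2c_L^q=c_G^q-c_L^q+(\rho_c^q-\bar c^{\,q}).$$
Sum over the clients. ∎

## Appendix B: Lower Bounds

*Proof of Lemma 4.2.* The descendants of a tree site $u$ lie within $\ell_u/99$ of it. We first show that if a site $p\ne u$ is not a descendant of $u$, then
$$|u-p|\ge0.7\max(\ell_u,\gamma\ell_p).\tag{5}$$

- If $u$ and $p$ are not in a common tree, their distance is at least $1-2/99$.
- If $p$ is an ancestor of $u$, it is at least $(98/99)\gamma\ell_p$, and $\gamma\ell_p\ge\ell_u$.
- Otherwise they lie in the subtrees of two siblings of some level $j$. Their distance is then at least $(\sqrt{2-\sqrt2}-2/99)\gamma^j>0.7\gamma^j$.

In particular, any two sites are at distance at least $0.7\gamma\max(\ell_u,\ell_p)$. This gives the first two claims.

Now let $o$ be the midpoint of an edge $u\to v$ of length $\ell$. We show that every other site $p$ satisfies
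$$|p-o|\ge\ell/2+(\gamma/2)\max(\ell,\ell_p).\tag{6}$$

- If $p$ is a descendant of $v$, the projection of $p-o$ on the direction of the edge is at least $\ell/2+\gamma\ell/\sqrt2$.
- If the edge has level 0, any remaining $p$ is within $1/99$ of a lattice point other than $u$ and $v$. So $|p-o|\ge\sqrt5/2-1/99$.
- If the edge has positive level and $p$ is in the subtree of the sibling of $v$, then $|p-o|\ge(\sqrt{5/4-1/\sqrt2}-1/99)\ell>0.7\ell$.
- In the last case (5) applies and gives $|u-p|\ge70\ell$. So $|p-o|-\ell/2\ge(69/70)|u-p|$, and (6) follows from (5).

The connector is within $\gamma^3\ell$ of $o$. Its distance to a point of $P_u\cup P_v$ is therefore at most $(1/2+2\gamma^2)\ell$. By (6), its distance to any other ball is at least $(1/2+\gamma/2-2\gamma^3)\ell$, which is larger. ∎

*Proof of Lemma 4.3.* Rescale lengths so that $\ell_v=1$, and costs so that $w_i=1$. Then $D_u,D_v\le\theta/\gamma$. Put $H=2d$.

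For small $\theta$, the intermediate value theorem gives a point $o$ on the edge, within $\gamma^3$ of its midpoint, such that
$$|u^+-o|^q+2\beta D_u=|v^--o|^q+2\beta D_v.$$
Place the connector at $o$. Call the common value $E$, and let $E_0=E+2H(D_u+D_v)$. Define
$$\psi(x)=|x-o|^q+\beta|x-u^-|+H\big(|x-u^-|+|x-u^+|-2D_u\big),$$
so that $\psi(u^+)=E$. We claim that every candidate $x\in P_u$ satisfies
$$\psi(x)\ge E+\beta|x-u^+|.\tag{7}$$

The direction of every edge has inner product at least $1/\sqrt d$ with $e$. So, for small $\theta$, each point of the segment $[u^-,u^+]$ is at distance at least $1/4$ from $o$, and the unit vector $\nu$ from that point toward $o$ has $\langle\nu,e\rangle\ge1/H$.

In the discrete model only $x=u^-$ needs checking. Integrating along the segment gives
$$|u^--o|^q-|u^+-o|^q\ge2D_u\cdot4^{1-q}/H=8\beta D_u.$$
Hence $\psi(u^-)\ge E+6\beta D_u$, which implies (7).

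In the continuous model $q=1$, so $4H\beta=1$. The function $\chi(x)=\psi(x)-H|x-u^+|$ is convex, and its gradient at $u^+$ is $(H+\beta)e-\nu$. The squared norm of this vector is at most
$$(H+\beta)^2-2+1=(H-\beta)^2.$$
So $\chi(x)\ge E-(H-\beta)|x-u^+|$, which is (7).

Suppose $x_u$ serves the connector. Then the connector and the pins at $u$ pay $\psi(x_u)+2HD_u$, and the pins at $v$ pay at least $2HD_v+\beta|x_v-v^+|$. By (7), the total is at least
$$E_0+\beta\big(|x_u-u^+|+|x_v-v^+|\big),$$
with equality at $(u^+,v^+)$. The case where $x_v$ serves the connector is symmetric: exchange $u$ with $v$, and $e$ with $-e$. ∎
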